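\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\begin{center}
{\LARGE\bf Domain Wall and Periodic Solutions of an $N$-Field Coupled $\phi^6$ Model and Their Stability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.3in}
\noindent{\bf Abstract:}

Twenty exact periodic solutions are known for two biquadratically coupled $\phi^6$ fields. In each of them, every field also solves an uncoupled $\phi^6$ equation. We find all bounded solutions with this property for any number $N$ of fields. They are smoothings of sharp domain patterns that obey linear relations. For $N=2$ the twenty solutions reduce to six families. For $N=3$ exactly four new arrangements of domains appear. For every $N\ge3$ we obtain exact arrays on an open set of couplings of the hypercubic model, and exact walls with $N-2$ inner layers that minimize the energy. We also settle the linear stability of the two-field solutions. Eighteen of the twenty are unstable at every coupling. The other two are stable precisely above a threshold, which we characterize in general and evaluate in closed form in the symmetric case. All the single walls are classified as well.

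\section{Introduction}

A first order transition with several primary order parameters is described by a free energy of sixth order in each of them \cite{sbh}. For two order parameters with a biquadratic coupling, Khare and Saxena \cite{ks} found twenty periodic solutions and their single wall limits. They left the stability of these solutions open. In a sequel \cite{ks2} they count thirteen of them as distinct, and they find Lam\'e polynomial solutions after adding sixth order cross terms. Superposed solutions of other two-field equations appear in \cite{sup}. Exact walls with three fields have been built by the extension method \cite{ext}, in which one-field models are joined along an orbit and the potential is designed to fit. Here we keep the Landau potential of \cite{ks}, allow any number of fields, and determine all solutions of the kind found there. Three fields are the natural case for a cubic crystal.

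Several ingredients are known. The one-field solutions go back to \cite{one}, and their squares are travelling waves of the Gardner equation \cite{gardner}. Writing a periodic wave as a sum of solitons is a classical idea \cite{whitham}, and the telescoping sums below are relatives of the cyclic identities of \cite{cyc}. To our knowledge the classification for $N\ge3$, the solutions that it produces, and the stability results are new.

Section 2 contains the classification and the new solutions. Section 3 treats stability, first for monotone walls with any $N$ and then for all the two-field solutions. Section 4 lists what remains open. The numerals I to XX are those of the 2006 version of \cite{ks}.

\section{Solutions of the $N$-Field Coupled $\phi^6$ Model}

We take real couplings with $c_i>0$ and $d_{ij}=d_{ji}$, and the potential
\be\label{V}
V=\sum_{i=1}^N\Big(\frac{a_i}{2}\phi_i^2-\frac{b_i}{4}\phi_i^4+\frac{c_i}{6}\phi_i^6\Big)
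+\frac12\sum_{i<j}d_{ij}\phi_i^2\phi_j^2 .
\ee
The static equations are
\be\label{eom}
\phi_i''=\Big(a_i-b_i\phi_i^2+c_i\phi_i^4+\sum_{j\ne i}d_{ij}\phi_j^2\Big)\phi_i .
\ee
Throughout, solutions are real and bounded on the line, and no component is constant. We put
\be
\kappa_i=2\sqrt{c_i/3}\,,\qquad u_i=\kappa_i\phi_i^2 .
\ee

Call a solution {\it separated} if each $\phi_i$ also solves some equation $\phi''=\tilde a_i\phi-\tilde b_i\phi^3+\tilde c_i\phi^5$ with $\tilde c_i>0$. All twenty solutions of \cite{ks} are separated. The definition assumes no relation among the moduli, widths or positions of the different fields. If $d_{ij}=\delta\kappa_i\kappa_j$, then every solution with constant $\sum u_i$ is separated, directly from Eq.~(\ref{eom}).

\subsection{One-field blocks}

The one-field equation and its first integral are
\be\label{one}
\phi''=\Big(\alpha-\beta u+\frac34u^2\Big)\phi ,\qquad
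u'^2=P(u)=u^4-2\beta u^3+4\alpha u^2+\gamma u ,
\ee
where $u=\kappa\phi^2$ and $\gamma$ is a constant.

A {\it pattern} is the indicator function $\chi$ of one of four kinds of set:
\begin{itemize}
\item a half-line;
\item a bounded interval;
\item the complement of a bounded interval, called a {\it notch};
\item the translates by $T\mathbb Z$ of an interval of length $\lambda<T$.
\end{itemize}
The components of the set are its {\it tiles}, and those of the complement are its {\it gaps}. For $p>0$ the smoothed pattern is
\be\label{w}
w(x)=\int_{-\infty}^{\infty}p^2\sech^2\big(p(x-y)\big)\,\chi(y)\,dy .
\ee

\medskip\noindent{\bf Lemma.} {\it Each $w$ satisfies $w'^2=\prod_{l=1}^4(w-\epsilon_l)$, where $\epsilon_1\le\epsilon_2<\epsilon_3\le\epsilon_4$, $\epsilon_2=\inf w$ and $\epsilon_3=\sup w$. The bounded nonconstant solutions of the equations (\ref{one}) are exactly those with $u=w-\epsilon_1$ or $u=w-\epsilon_2$ for some $(p,\chi)$.}

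\medskip\noindent{\bf Proof.} Let $u$ be a bounded nonconstant real analytic solution of $u'^2=P(u)$, where $P$ is any real monic quartic. Then $P$ vanishes at $\inf u$ and $\sup u$ and is positive between them. Hence $P$ has two roots on each side, counted with multiplicity. We write them as $e_1\le e_2<e_3\le e_4$.

For a half-line, $w=p[1\pm\tanh p(x-x_0)]$, and the roots are $0,0,2p,2p$. For the interval $(-R,R)$,
\be\label{int}
w=p\,[\tanh p(x+R)-\tanh p(x-R)] ,
\ee
and the roots are $0,0,2pt,2p/t$ with $t=\tanh pR$. For the notch, replace $w$ by $2p-w$. Up to an additive constant, these formulas realize every configuration with a double root, and they give all the solutions in question.

For a periodic pattern, $w$ is a sum of translates of (\ref{int}). It is elliptic, with periods $T$ and $i\pi/p$, and it has two simple poles per cell with residues $\pm1$. Therefore $w'^2$ is a real monic quartic in $w$.

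Conversely, if the four roots are distinct, quadrature (\cite{bf}, formula 254.00) gives
\[
u=e_1+\frac{e_2-e_1}{1-D\sn^2(B(x-x_0),m)},\qquad
D=\frac{e_3-e_2}{e_3-e_1},\quad m=D\,\frac{e_4-e_1}{e_4-e_2},
\]
with $4B^2=(e_3-e_1)(e_4-e_2)$. Since $0<D<m<1$, the two poles in a cell lie on the line ${\rm Im}\,x=K'/B$. Their residues are $\pm1$. Take $T=2K/B$ and $p=\pi B/2K'$, and let $\chi$ jump by these residues at the real parts of the poles. Then $u-w$ is elliptic and has no poles, so it is constant.

Finally, Eq.~(\ref{one}) requires $P(0)=0$ and $u\ge0$, that is, $e_1=0$ or $e_2=0$. In either case any real zeros of $u$ are double. The smooth square root of $u/\kappa$ then solves (\ref{one}). $\square$

\medskip
We call these solutions {\it blocks}. If $\epsilon_1=\epsilon_2$, as for half-lines and intervals, there is one block for each $(p,\chi)$, up to sign. Otherwise there are two. The {\it nodeless} block $u=w-\epsilon_1$ never vanishes. For the {\it nodal} block $u=w-\epsilon_2$, the field $\phi$ changes sign at the center of each gap. The roots $e_l$ of $P$ determine $2\beta=\sum e_l$ and $4\alpha=\sum_{l<n}e_le_n$.

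For a periodic pattern with a tile centered at the origin, choose $m$ and $B$ by $K/K'=pT/\pi$ and $B=2K/T$. Put $y=Bx$ and $\xi=B\lambda/2$, and let $S,C,\Delta$ denote $\sn\xi,\cn\xi,\dn\xi$. Comparing poles, and using the addition formula for the Jacobi zeta function $Z$, we find the nodal block
\be\label{nodal}
u=e_3+B\,[Z(y+\xi)-Z(y-\xi)-2Z(\xi)]=\frac{e_3\cn^2y}{1-mS^2\sn^2y},
\ee
\be\label{roots}
e_1=-\frac{2B(1-m)S}{C\Delta},\qquad e_2=0,\qquad e_3=\frac{2BmSC}{\Delta},\qquad e_4=\frac{2BC}{S\Delta}.
\ee
The nodeless block is $(e_3-e_1)\dn^2y/(1-mS^2\sn^2y)$, with these same values of $e_1$ and $e_3$.

\subsection{The general separated solution}

\noindent{\bf Theorem 1.} {\it Choose $N$ blocks, with data $(p_i,\chi_i)$ and constants $\alpha_i,\beta_i$. Choose a real symmetric matrix $M$ such that, for every $i$ and every $p$,
\be\label{rel}
\sum_{j:\;p_j=p}M_{ij}\chi_j(x)\quad\hbox{is constant almost everywhere.}
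\ee
Then each $s_i=\sum_jM_{ij}u_j$ is constant, and the blocks solve Eq.~(\ref{eom}) with
\be\label{coup}
d_{ij}=\kappa_i\kappa_jM_{ij},\qquad b_i=\kappa_i\beta_i-\kappa_i^2M_{ii},\qquad a_i=\alpha_i-\kappa_is_i .
\ee
Every separated solution of every model (\ref{V}) arises in this way.}

\medskip\noindent{\bf Proof.} We first show that $\sum\mu_ju_j$ is constant if and only if $\sum_{p_j=p}\mu_j\chi_j$ is constant for each $p$. The ``if'' part follows from Eq.~(\ref{w}).

For the converse, note that $u_j$ is meromorphic. Its poles lie at the jumps of $\chi_j$, displaced by odd multiples of $i\pi/2p_j$, and the residues equal the jumps. Let $p$ be the largest of the $p_j$. Only the blocks with $p_j=p$ have poles on the line ${\rm Im}\,x=\pi/2p$. Their residues must cancel, so $\sum_{p_j=p}\mu_j\chi_j$ has no jumps. These blocks therefore contribute a constant. We remove them and repeat.

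Given the data of the theorem, the $s_i$ are thus constant. By (\ref{coup}), the bracket in Eq.~(\ref{eom}) equals
\[
a_i-\beta_iu_i+\tfrac34u_i^2+\kappa_i\sum_jM_{ij}u_j=\alpha_i-\beta_iu_i+\tfrac34u_i^2 .
\]
So Eq.~(\ref{eom}) holds.

Now take any separated solution. By the Lemma, each $\phi_j^2$ is meromorphic, has poles, and has only simple ones. Subtract the two equations for $\phi_i$. This expresses $(c_i-\tilde c_i)\phi_i^4$ as an affine function of the $\phi_j^2$, and the double poles force $\tilde c_i=c_i$. Hence $u_i=\kappa_i\phi_i^2$ is a block. Define $M$ by the first two relations in (\ref{coup}). The same subtraction now reads $\kappa_i\sum_jM_{ij}u_j=\alpha_i-a_i$. This gives the third relation and, by the first step, condition (\ref{rel}). $\square$

\medskip
Let $u^*$ be any point in the closure of the orbit of $u=(u_1,\dots,u_N)$. Equation (\ref{coup}) says that, up to a constant,
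\be\label{split}
V=\sum_iV_i(\phi_i)+\frac14(u-u^*)^TM(u-u^*),\qquad V_i=\frac{P_i(u_i)}{8\kappa_iu_i}.
\ee
Along the solution, $M(u-u^*)=0$ and $\phi_i'^2=2V_i$.

\subsection{Solutions I to XX}

Let $N=2$ and $d=d_{12}\ne0$. Condition (\ref{rel}) forces $p_1=p_2$, and either $\chi_2=\chi_1$ ($\sigma=1$) or $\chi_2=1-\chi_1$ ($\sigma=-1$). Then $u_1-\sigma u_2$ is constant and
\be\label{M2}
M=\delta\begin{pmatrix}1&-\sigma\\-\sigma&1\end{pmatrix},\qquad \delta=-\frac{\sigma d}{\kappa_1\kappa_2}.
\ee
There are thus exactly six periodic families, up to translations, signs and exchange of the fields. To place a solution of \cite{ks} among them, we check which fields vanish and whether $u_1$ and $u_2$ rise together:
\begin{center}
\begin{tabular}{l|l|l}
 & $\sigma=1$ & $\sigma=-1$\\ \hline
both nodal & I, II, XI, XII & III, XV\\
one nodal & VII, VIII, XIV, XVIII & IX, X, XVI, XIX\\
both nodeless & IV, V, XIII, XVII & VI, XX
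\end{tabular}
\end{center}
Solutions I to X are the special cases $\lambda=T/2$. In them, $\sqrt{1\pm\sn}$ means the smooth root, which changes sign.

There are eight non-periodic families. We name each after a periodic solution of which it is the limit $m=1$:
\begin{itemize}
\item two half-lines: I (with mirror image II) for $\sigma=1$, and III for $\sigma=-1$;
\item two intervals: XII;
\item two notches: XI, XVIII or XVII, according as two, one or none are nodal;
\item a notch and an interval: XV if the notch is nodal, and XIX if it is not.
\end{itemize}

\subsection{Solutions XXI to XXIV}

Let $N=3$, with some $d_{ij}\neq0$. We exclude solutions that contain a two-field solution, by assuming that no two of the $u_i$ are affinely related.

\medskip\noindent{\bf Proposition 1.} {\it The three $p_i$ are equal, and $M_{ij}=\delta\mu_i\mu_j$ with $\mu_i=\pm1$. The signs can be chosen so that the patterns $\chi_i$ with $\mu_i=1$ and $1-\chi_i$ with $\mu_i=-1$ tile the line. Up to relabeling, the order of the tiles is one of the following:}
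\begin{center}
\begin{tabular}{lll}
XXI & $\cdots123123\cdots$ & one period, three arbitrary tile lengths\\
XXII & $\cdots12131213\cdots$ & periods $T,2T,2T$, tiles 2 and 3 of equal length\\
XXIII & $1|2|3$ & one inner layer of arbitrary thickness\\
XXIV & $1|2|3|1$ & two inner layers of arbitrary thicknesses
\end{tabular}
\end{center}
{\it Each arrangement gives a solution for all $p>0$, all $c_i>0$, all $\delta$, and every choice of the signs $\mu_i$ and of the blocks.}

\medskip\noindent{\bf Proof.} A nonzero row of $M$ gives a relation $\sum\mu_iu_i={\rm const}$. It involves all three fields, so the $p_i$ agree. It is unique up to scale, since otherwise one field could be eliminated. By symmetry, $M=\delta\mu\mu^T$.

Complement the patterns with $\mu_i<0$. The set $\{i:\chi_i(x)=1\}$ then has constant weight $\sum|\mu_i|\chi_i$, so none of its values properly contains another. It takes at least three values, since otherwise two patterns would be equal or complementary. The values must therefore be the three singletons or the three pairs. Thus the $|\mu_i|$ are equal. After reversing the sign of $\mu$ if necessary, the patterns tile the line.

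Suppose that some tile is unbounded. No periodic pattern avoids it. The two ends of the line then belong to two half-lines or to one notch, and the other patterns are intervals. This gives XXIII and XXIV.

Suppose that all tiles are bounded. No pattern is a single interval. If one were, the others would have to be two periodic patterns that are complementary for large $x$, and hence everywhere. So all three are periodic. If no label recurs after exactly two steps, the order is cyclic, which is XXI. Otherwise some gap of pattern 1, say, is a single tile of pattern 2. All gaps of pattern 1 have the same length, so each is a single tile of pattern 2 or of pattern 3. Number these gaps consecutively. The two kinds split $\mathbb Z$ into two arithmetic progressions, which must be the even and the odd integers. This is XXII.

The last assertion follows from Theorem 1. $\square$

\medskip
Solution XXI consists of three blocks of the form (\ref{nodal}), or their nodeless partners, with one modulus and three different centers. In Solution XXII the fields have two different moduli. For larger $N$, any tiling of the line by $N$ patterns gives a solution in the same way.

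\subsection{Special case of hypercubic symmetry}

In general, Eq.~(\ref{coup}) constrains the couplings. In the symmetric model $a_i=a$, $b_i=b$, $c_i=c$, $d_{ij}=d$, the cyclic arrays need only inequalities.

\medskip\noindent{\bf Proposition 2.} {\it Let $N\ge3$, let $j$ be an integer with $1\le j<N/2$, and let $b+d>0$. Suppose that $16ac/3$ lies strictly between
\be\label{range}
-(b+d)^2\tan^2(\pi j/N)\qquad\hbox{and}\qquad (b+d)(b+d-4jd).
\ee
Then, with $\xi=jK/N$ and for some $B>0$ and $0<m<1$, Eq.~(\ref{eom}) has the solution
\be
\phi_l=\sqrt{\frac{e_3}{\kappa}}\;\frac{\cn y_l}{\sqrt{1-m\sn^2\xi\,\sn^2y_l}},\qquad y_l=Bx-\frac{2lK}{N},\qquad l=1,\dots,N .
\ee}

\noindent{\bf Proof.} The zeta functions in Eq.~(\ref{nodal}) telescope when summed over $l$. This leaves the constant $s=\sum u_l=N[e_3-2BZ(\xi)]$. Take every entry of $M$ equal to $d/\kappa^2$. Then Eq.~(\ref{coup}) is equivalent to
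\be\label{hyp}
\kappa\beta=b+d,\qquad \frac{16ac}{3}=(b+d)^2\,\frac{4\alpha}{\beta^2}-4d(b+d)\,\frac s\beta .
\ee
Since $\xi<K/2$, we have $C^2>(1-m)S^2$. Hence $e_1+e_4>0$ and $\beta>0$. For each $m$, the first equation thus fixes $B>0$. The right side of the second is a continuous function of $m$ alone.

As $m\to0$ we have $\xi\to\pi j/2N$, $\alpha/B^2\to-1$, $\beta/B\to2\cot(\pi j/N)$ and $s/B\to0$.

For $m\to1$, rewrite (\ref{roots}) as
\[
\frac{e_1}{2B}=-\frac{\cn^2(K-\xi)}{S\,\sn(K-\xi)},\qquad
\frac{e_3}{2B}=mS\,\sn(K-\xi),\qquad
\frac{e_4}{2B}=\frac{\sn(K-\xi)}{S}.
\]
These tend to $0,1,1$, while $Z(\xi)\to1-j/N$. Hence $4\alpha/\beta^2\to1$ and $s/\beta\to j$.

The two limits of the right side of (\ref{hyp}) are the numbers (\ref{range}). The intermediate value theorem now gives $m$. $\square$

\section{Stability of the Solutions}

For the wave equation $\partial_t^2\phi=\phi''-\nabla V$, and for the relaxational equation $\partial_t\phi=\phi''-\nabla V$, small perturbations are governed by $H=-d^2/dx^2+V''(\phi(x))$. Here $V''$ is the Hessian matrix. We call a solution {\it stable} if $H\ge0$ on $L^2(\mathbb R)$. Otherwise the linearized equations have exponentially growing solutions.

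By Eq.~(\ref{split}), the quadratic form of $H$ is
\be\label{Q}
Q(\eta)=\sum_i\int\big(\eta_i'^2+V_i''\eta_i^2\big)dx
+2\int\sum_{i,j}M_{ij}\,\kappa_i\phi_i\eta_i\;\kappa_j\phi_j\eta_j\,dx .
\ee
Differentiating Eq.~(\ref{one}) gives $-\phi_i'''+V_i''\phi_i'=0$ for each $i$ separately.

\subsection{Monotone walls}

\noindent{\bf Theorem 2.} {\it Suppose that every block is a half-line or a nodal notch, and that $M$ is positive semidefinite. Then the solution has the least energy among all fields with the same limits at $\pm\infty$. In particular, it is stable.}

\medskip\noindent{\bf Proof.} For a half-line, $8\kappa V_i=u(u-2p)^2$. For a nodal notch, $8\kappa V_i=(u-e_1)(u-e_3)^2$ with $e_1<0$. So $V_i\ge0$ for all real $\phi_i$. Measure the energy from the vacuum and drop the nonnegative coupling term in (\ref{split}). Bogomolny's argument \cite{bog} then gives, for any competitor,
\[
E\ge\sum_i\Big|\int_{\phi_i(-\infty)}^{\phi_i(\infty)}\sqrt{2V_i(\phi)}\,d\phi\Big| .
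\]
Our solution attains this bound. Indeed, each $\phi_i$ is monotone, $\phi_i'^2=2V_i$, and the coupling term vanishes. $\square$

\medskip
Cut the line into two half-lines and $N-2$ intervals of arbitrary lengths. Give each field the complement of one piece as its pattern, with a common $p$, and take the notches to be nodal. Let every entry of $M$ equal $\delta>0$. Theorems 1 and 2 yield an energy minimizing wall with $N-2$ inner layers, for every $N\ge3$.

For $N=3$ this is a case of Solution XXIII. With $t=\tanh pR$, it reads
\be
\begin{gathered}
\phi_1=\sqrt{\frac{p}{\kappa_1}\,[1+\tanh p(x+R)]},\qquad
\phi_3=\sqrt{\frac{p}{\kappa_3}\,[1-\tanh p(x-R)]},\\
\phi_2=\sqrt{\frac{2pt}{\kappa_2}}\;\frac{\sinh px}{\sqrt{\sinh^2px+\cosh^2pR}} .
\end{gathered}
\ee
Here $\sum u_i=2p(1+t)$. The couplings are
\[
d_{ij}=\delta\kappa_i\kappa_j,\qquad b_i=\kappa_i\beta_i-\delta\kappa_i^2,\qquad a_i=\alpha_i-2p(1+t)\delta\kappa_i,
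\]
where $\alpha_1=\alpha_3=p^2$, $\beta_1=\beta_3=2p$, $\alpha_2=p^2(3t^2-2)$ and $\beta_2=p(3t-1/t)$.

\medskip\noindent{\bf Energy}: Evaluating the bound above, we obtain
\be
E=\frac{p^2}{2\kappa_1}+\frac{p^2}{2\kappa_3}
+\frac{p^2}{2\kappa_2}\Big[\frac{3t^2-1}{t}+\frac{(1-t^2)(1+3t^2)}{t^2}\,pR\Big].
\ee

\subsection{Solutions I to XX and their limits}

Let $N=2$ and $d\ne0$, with $\delta$ as in Eq.~(\ref{M2}). For a given profile and given $c_1,c_2$, we may vary $\delta$ freely, with $a_i$ and $b_i$ following Eq.~(\ref{coup}). Whenever there is a nodal field, we call it $\phi_1$. Put
\be\label{A}
u=u_1,\quad P=P_1,\quad r=\kappa_1u_1+\kappa_2u_2,\qquad
{\cal A}=-\frac{d}{dx}\,\frac1r\,\frac{d}{dx}+\frac12\Big(\frac{P_u}{r}\Big)_u .
\ee
Here $r$ is regarded as an affine function of $u$, and the subscript $u$ denotes $d/du$. The operator ${\cal A}$ does not depend on $\delta$.

\medskip\noindent{\bf Theorem 3.} {\it
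\begin{enumerate}
\item[(a)] The eighteen periodic solutions other than III and XV are unstable for every $d$. So are the non-periodic solutions XII, XVII and XIX.
\item[(b)] The walls I, II and XI are stable if and only if $d<0$. The wall III is stable if and only if $d>0$.
\item[(c)] The periodic solutions III and XV, and the walls XV and XVIII, are stable if and only if $\delta\ge\delta_*$, where
\be\label{thr}
2\delta_*=-\inf{\rm spec}\,{\cal A},\qquad 0<\delta_*<\infty .
\ee
\end{enumerate}}

\noindent{\bf Proof of (a).} The derivative $\phi_i'$ vanishes exactly at the centers of the bounded tiles and gaps of $\chi_i$, except that it is nonzero at the gap centers of a nodal block. Comparing with Sec.~2.3, we see that the solutions in (a) are precisely those with $\phi_1'(x_0)=\phi_2'(x_0)=0$ at some point $x_0$.

Let $\eta=\phi'$ on $(x_0,x_0+T)$, or on $(x_0,\infty)$ in the non-periodic case, and let $\eta=0$ elsewhere. Then $\eta\in H^1$ and $Q(\eta)=0$. If $Q\ge0$, then $\eta$ minimizes $Q$ and so solves $H\eta=0$. But a nonzero solution of this linear differential equation cannot vanish on an interval.

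\medskip\noindent{\bf Proof of (b).} For $\delta>0$, apply Theorem 2. For $\delta<0$, the choice $\eta=(\phi_1',0)$ in Eq.~(\ref{Q}) gives $Q=(\delta/2)\int u_1'^2\,dx<0$.

\medskip\noindent{\bf Proof of (c).} We reduce to normal displacements, as is classical for two degrees of freedom \cite{birk}. In these cases the vector $\phi'$ never vanishes, and $r$ is bounded away from zero. The vector $G=(\kappa_1\phi_1,-\sigma\kappa_2\phi_2)$ satisfies $G\cdot\phi'=0$ and $|G|^2=r$. So $\nu=G/\sqrt r$ is a unit normal to the orbit.

Define $\omega$ by $\phi''\cdot\nu=\omega|\phi'|$, so that $\nu'=-\omega\phi'/|\phi'|$. Write a smooth, compactly supported perturbation as $\eta=\tau\phi'+n\nu$. Since $H\phi'=0$, we have $H(\tau\phi')=-\tau''\phi'-2\tau'\phi''$. The tangential, mixed and normal parts of $Q$ are therefore
\[
\int|\phi'|^2\tau'^2,\qquad -4\int\omega|\phi'|\tau'n,\qquad \int\big[n'^2+(\omega^2+\nu\cdot V''\nu)n^2\big].
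\]
By Eq.~(\ref{split}), $V''={\rm diag}(V_i'')+2\delta GG^T$. Completing the square gives
\be\label{sq}
Q=\int\big(|\phi'|\tau'-2\omega n\big)^2dx+\int\big[n'^2+(U+2\delta r)n^2\big]dx ,
\ee
where $U$ does not depend on $\delta$. With $f=\sqrt r\,n=G\cdot\eta$, the second integral takes the form
\be\label{red}
\int\Big[\frac{f'^2}{r}+(W+2\delta)f^2\Big]dx ,
\ee
where $W$ does not depend on $\delta$ either.

To find $W$, set $\delta=0$. Then $\eta=(\phi_1',0)$ solves $H\eta=0$. For this $\eta$,
\[
|\phi'|\big(|\phi'|\tau'-2\omega n\big)=\phi'\cdot\eta'-\phi''\cdot\eta=0 .
\]
The Euler--Lagrange equation of (\ref{sq}) for $n$ thus reduces to $n''=Un$. Equivalently, $(f'/r)'=Wf$, and here $f=u'/2$. Since $u''=P_u/2$, we obtain $W=(u''/r)'/u'=\frac12(P_u/r)_u$. So (\ref{red}) is the quadratic form of ${\cal A}+2\delta$.

If ${\cal A}+2\delta\ge0$, then $Q\ge0$ by (\ref{sq}). Otherwise, choose a smooth compactly supported $f$ for which (\ref{red}) is negative. Put $\tau'=2\omega n/|\phi'|-\rho$, where $\rho$ has compact support and the same integral as $2\omega n/|\phi'|$. Then $\tau$ can be taken to have compact support. The first term of (\ref{sq}) equals $\int|\phi'|^2\rho^2$, which becomes arbitrarily small when $\rho$ is spread over a long interval. Hence $Q<0$ for a suitable $\rho$.

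Finally, $\delta_*$ is finite because $W$ is bounded. To see that it is positive, restrict $u'$ to an interval between two consecutive zeros, or to a half-line that starts at its zero, and extend it by zero. The quadratic form of ${\cal A}$ vanishes on this function. As in (a), it follows that ${\cal A}\not\ge0$. $\square$

\medskip
Part (c) also gives stable arrays with many fields. Start from a solution of Theorem 1 with periodic nodal blocks and $M\ge0$, such as the one in Proposition 2 with $d>0$. Give each field a partner, namely the nodal block on the complementary pattern. Couple each pair by the matrix (\ref{M2}) with $\sigma=-1$ and $\delta\ge\delta_*$. Then (\ref{Q}) is a sum of nonnegative terms, so the resulting $2N$-field array is stable.

\subsection{Thresholds in closed form}

Let $f>0$ be smooth. Assume that it is periodic in the case of an array, and that it decays exponentially along with its derivatives in the case of a wall. The Rayleigh quotient of $f$, cut off far away, and Barta's inequality \cite{barta} give
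\be\label{barta}
\inf\Big(-\frac{{\cal A}f}{f}\Big)\le2\delta_*\le\sup\Big(-\frac{{\cal A}f}{f}\Big).
\ee
If $f$ is a function of $u$, then
\be\label{Au}
{\cal A}f=-\Big[\frac{Pf_u-\frac12P_uf}{r}\Big]_u .
\ee
For example, $f=1$ gives explicit bounds for every array in Theorem 3(c). In the three cases below, the two sides of (\ref{barta}) coincide.

\medskip\noindent{\bf Periodic Solution III with $c_1=c_2$}

Here $\phi_{1,2}^2=A^2[1\pm\sn(Bx,m)]$ and $\kappa A^2=B\sqrt m$. The function $r=2\kappa^2A^2$ is constant, and
\[
r{\cal A}=-\frac{d^2}{dx^2}+B^2\big(6m\sn^2(Bx,m)-1-m\big).
\]
Put $h=1+m-\sqrt{1-m+m^2}$, which is less than 1. The positive Lam\'e polynomial $f=1-h\sn^2$ satisfies $r{\cal A}f=B^2(2h-1-m)f$. Also $2\delta r=4dA^2$. The array is therefore stable if and only if
\be
4dA^2\ge B^2\Big(2\sqrt{1-m+m^2}-1-m\Big).
\ee
As $m\to1$ the right side vanishes, in agreement with Theorem 3(b).

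\medskip\noindent{\bf The walls XV and XVIII}

In both walls $\phi_1=A\tanh Bx/\sqrt{1-D\tanh^2Bx}$ with $0<D<1$, and
\[
P=u(u-e_1)(u-e_3)^2,\qquad e_3=2B\sqrt D,\qquad e_1=-2B(1-D)/\sqrt D .
\]
For XV we have $u_2=e_3-u$, and for XVIII we have $u_2=u-e_1$. Take $f=(e_3-u)^2$. Equation (\ref{Au}) gives
\be
-\frac{{\cal A}f}{f}=\frac{3\ell}{r}-(e_3-u)\Big(\frac{\ell}{r}\Big)_u,\qquad
\ell=\Big(e_3-\frac{e_1}{2}\Big)u-\frac{e_1e_3}{2}.
\ee
The extreme values of this rational function on $[0,e_3]$ bound $2\delta_*$ for all $c_1$ and $c_2$.

When $\ell/r$ is constant, $2\delta_*=3\ell/r$ exactly. Comparing $u=0$ with $u=e_3$, we see that this happens for $\kappa_1/\kappa_2=2/(1-D)$ in XV, and for $\kappa_1/\kappa_2=1/D$ in XVIII. Hence
\be
\begin{aligned}
&\hbox{XV with } c_1=4c_2/(1-D)^2 &&\hbox{is stable if and only if}\quad d\ge2B\sqrt{3c_2/D},\\
&\hbox{XVIII with } c_1=c_2/D^2 &&\hbox{is stable if and only if}\quad d\le-B\sqrt{3c_2/D}.
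\end{aligned}
\ee

\section{Conclusion}

For any number of fields, the separated solutions of the coupled $\phi^6$ model correspond to linear relations among sharp domain patterns. Two fields allow only equal or complementary patterns, which accounts for the twenty solutions of \cite{ks}. Three fields allow four further arrangements. The new solutions include arrays that exist on an open set of hypercubic models, and layered walls that minimize the energy. For two fields, the linear stability of every separated solution is determined by Theorem 3.

We make no claim about solutions that are not separated. For $N\ge3$ we have established stability only for the classes described in Secs.~3.1 and 3.2. In particular, it remains to decide which of the arrays XXI and XXII are stable. The nonlinear evolution of the unstable solutions, and the branches that may emerge at $\delta=\delta_*$, are also open.

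\end{document}
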